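# The Bergman completion and the Bergman distance of pseudoconvex Reinhardt domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the completion of any bounded pseudoconvex Reinhardt domain with respect to the Bergman distance as an explicit open subset of a toric variety. We also determine the Bergman kernel and the Bergman distance up to constants depending only on the dimension.

## 0. Introduction

Bounded hyperconvex domains are Bergman complete ([Bło-Pfl], [Her]), but the converse fails. For bounded pseudoconvex Reinhardt domains, Zwonek [Zwo 1] proved that the only obstruction to completeness is a rational vector in a certain subset of the recession cone of the logarithmic image. An unbounded counterpart of this obstruction appears in [Yua].

This criterion does not say what is missing from an incomplete domain, or how large the distances in a complete one are. We answer both questions in every dimension, with no regularity or rationality assumption. The completion is a normal complex space, obtained by adding divisors prescribed by the convex hull of the exponents of the square integrable monomials. Zwonek's theorem describes the case in which nothing is added. The distance is comparable, up to an additive constant, to the length of a shortest chain of exponents. In a model case the formula counts the convergents of a continued fraction.

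Lower bounds for the Bergman distance under quantitative hyperconvexity assumptions are given in [Die-Ohs], [Bło] and [Che-Xio]. The Kobayashi distance of Reinhardt domains is estimated in [War]. For the kernel of domains defined by finitely many monomial inequalities see [Nag-Pra] and [Cha et al.].

## 1. Definitions and statement of results

Throughout, $D\subset\mathbb C^n$ is a bounded pseudoconvex Reinhardt domain. Its Bergman kernel, metric and distance are $K_D$, $\beta_D$ and $b_D$. Points of $D_*:=D\cap\mathbb C_*^n$ are written $z=e^{x+i\theta}$, $z'=e^{x'+i\theta'}$, where $x,x'$ belong to the convex domain $\Omega:=\log D$. Since $D\setminus D_*$ has real codimension at least two, $b_D$ may be computed on $D_*$ using curves in $D_*$.

Unless stated otherwise, $c,C>0$ depend only on $n$, and $f\asymp g$ means $cg\le f\le Cg$.

Fix $a\in\Omega$. As in [Zwo 1], put
$$\mathfrak C:=\{v:a+\mathbb R_+v\subset\Omega\},\qquad \tilde{\mathfrak C}:=\{v\in\mathfrak C:\overline{\exp(a+\mathbb R_+v)}\subset D\},\qquad \mathfrak C':=\mathfrak C\setminus\tilde{\mathfrak C}.$$

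**Theorem 1** ([Zwo 1]). *$D$ is Bergman complete if and only if $\mathfrak C'\cap\mathbb Q^n=\emptyset$.*

Let
$$U:=\{\xi\in\mathbb R^n:\langle\xi,v\rangle<0\text{ for }v\in\mathfrak C\setminus\{0\}\},\qquad\Lambda:=U\cap\mathbb Z^n.$$
For $\alpha\in\Lambda$ define
$$\sigma_\alpha:=\{v\in\mathbb R^n:\langle\gamma-\alpha,v\rangle\le0\text{ for all }\gamma\in\Lambda\}.$$
These are normal cones of the Klein polyhedron $\operatorname{conv}\Lambda$ (see [Ger] for the simplicial case). Let $\Sigma$ be the family of all faces of all the $\sigma_\alpha$.

**Theorem 2.**

(a) *$\Sigma$ is a possibly infinite fan of pointed rational polyhedral cones. Its support is $\operatorname{conv}(\mathfrak C\cap\mathbb Q^n)$.*

(b) *Let $X\supset\mathbb C_*^n$ be the toric variety of $\Sigma$. Let $\widehat D\subset X$ be the set of points having a neighbourhood $Y$ with $Y\cap\mathbb C_*^n\subset D$. The identity of $D_*$ extends to a homeomorphism of $\widehat D$ onto the completion of $(D,b_D)$. In particular, the completion is a normal complex space, and its closed bounded subsets are compact.*

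(c) *$D$ is an open subset of $\widehat D$. The set $\widehat D\setminus D$ is the trace on $\widehat D$ of the invariant divisors given by the rays of $\Sigma$ not contained in $\tilde{\mathfrak C}$, and each of these divisors meets $\widehat D$. There is no such ray if and only if $\mathfrak C'\cap\mathbb Q^n=\emptyset$.*

Theorem 1 follows from (b) and (c), and is not used in their proof.

For $\alpha\in\Lambda$ put $h(\alpha):=\sup_{y\in\Omega}\langle\alpha,y\rangle$ and consider the bounded cap
$$Q_\alpha:=\{y\in\Omega:\langle\alpha,y\rangle>h(\alpha)-1\}.$$
Its width $|m|_\alpha:=\sup_{y,y'\in Q_\alpha}\langle m,y-y'\rangle$ is a norm in $m$. Denote the dual norm by $|\cdot|_\alpha^*$. Set
$$N(\alpha):=\#\{m\in\mathbb Z^n:|m|_\alpha\le1\},\qquad W(\alpha):=\frac{N(\alpha)e^{-2h(\alpha)}}{\operatorname{vol}Q_\alpha},\qquad T(x):=\sup_{\alpha\in\Lambda}W(\alpha)e^{2\langle\alpha,x\rangle}.$$
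Call $\alpha$ *dominant* at $x\in\Omega$ if $W(\alpha)e^{2\langle\alpha,x\rangle}\ge T(x)/2$. A *chain* from $x$ to $x'$ is a sequence $\alpha_1,\dots,\alpha_r\in\Lambda$, $r\ge1$, for which there are points $y_0=x,y_1,\dots,y_r=x'$ of $\Omega$ with $\alpha_j$ dominant at both $y_{j-1}$ and $y_j$. Define
$$d(z,z'):=\inf\Big\{r+\sum_{j=1}^r|\vartheta_j|^*_{\alpha_j}\Big\}.$$
The infimum is over all chains from $x$ to $x'$ and all $\vartheta_j\in\mathbb R^n$ with $\sum\vartheta_j\equiv\theta'-\theta\pmod{2\pi\mathbb Z^n}$. Thus $T$ and $d$ involve only the convex set $\Omega$ and the lattice.

We also use the Skwarczyński distance [Skw], normalized as
$$\rho_D(z,z'):=\Big(2-\frac{2|K_D(z,z')|}{\sqrt{K_D(z)K_D(z')}}\Big)^{1/2}.$$
It always satisfies $\rho_D\le b_D$.

**Theorem 3.** *For all $z,z'\in D_*$, with constants depending only on $n$:*

(a) $|z_1\cdots z_n|^2K_D(z)\asymp T(x)$;

(b) $1+b_D(z,z')\asymp d(z,z')$;

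(c) *if $\rho_D(z,z')\le c$, then $b_D(z,z')\le C$. If $\theta=\theta'$ and $\rho_D(z,z')\le1$, then $b_D(z,z')\asymp\rho_D(z,z')$.*

For irrational $\omega\in(0,1)$ let
$$D_\omega:=\{z\in\mathbb C^2:0<|z_1|<1,\ e^{-1}|z_1|^\omega<|z_2|<e|z_1|^\omega\},\qquad z(t):=(e^{-t},e^{-\omega t}).$$
This domain is Bergman complete and not hyperconvex. Let $q_1<q_2<\dots$ be the denominators of the convergents of $\omega$.

**Theorem 4.** *For large $t$, with constants depending on $\omega$,*
$$b_{D_\omega}(z(1),z(t))\asymp\#\{k\ge1:q_k^2\le t\}.$$

For almost every $\omega$ we have $\log q_k\asymp k$ for large $k$ [Khi], so the growth is of order $\log\log(1/\|z(t)\|)$. For suitable $\omega$ it is slower than any prescribed function tending to infinity.

## 2. Auxiliary results

Put $I(\xi):=\int_\Omega e^{2\langle\xi,y\rangle}dy$. The function $\log I$ is convex by Hölder's inequality. It is finite exactly on $U$ by [Zwo 1, Lemma 5], whose proof applies to real exponents. The monomials $z^{\gamma-\mathbf 1}$, $\gamma\in\Lambda$, form an orthogonal basis of $L^2_h(D)$, with squared norms $(2\pi)^nI(\gamma)$. Hence
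$$Z(x):=\sum_{\gamma\in\Lambda}\frac{e^{2\langle\gamma,x\rangle}}{I(\gamma)}=(2\pi)^n|z_1\cdots z_n|^2K_D(z).$$
The formula
$$p_x(\gamma):=\frac{e^{2\langle\gamma,x\rangle}}{I(\gamma)Z(x)}$$
defines a probability on $\mathbb Z^n$, vanishing off $\Lambda$. It is the restriction of a log-concave function on $\mathbb R^n$. Along a curve $e^{x(t)+i\theta(t)}$, differentiation of $\log Z$ gives
$$\beta_D^2=\operatorname{Var}_x(\dot x)+\operatorname{Var}_x(\dot\theta),\qquad \operatorname{Var}_x(u):=\min_{s\in\mathbb R}\sum_\gamma p_x(\gamma)(\langle\gamma,u\rangle-s)^2.\tag{1}$$

Kobayashi's map [Kob]
$$\kappa(z):=\big[(z^\gamma/\sqrt{I(\gamma)})_\gamma\big]\in\mathbb P(\ell^2(\Lambda))$$
pulls the Fubini–Study metric back to $\beta_D$. It pulls the chordal distance $\rho$ back to $\rho_D$. Therefore
$$H(x,x'):=\|\sqrt{p_x}-\sqrt{p_{x'}}\|_{\ell^2}\le\rho_D(z,z')\le b_D(z,z'),\tag{2}$$
and the first inequality is an equality when $\theta=\theta'$.

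We need the following theorem on Chvátal–Gomory closures.

**Theorem 5** ([Dad-Dey-Vie]; see also [Bra-Pok]). *Let $Q\subset\mathbb R^k$ be non-empty, compact and convex, with support function $h_Q$. The system*
$$\langle m,u\rangle\le\lfloor h_Q(m)\rfloor,\qquad m\in\mathbb Z^k,$$
*is equivalent to a finite subsystem.*

**Lemma 6.** *Each $\sigma_\alpha$ lies in $\mathfrak C$ and is defined by finitely many of the inequalities $\langle\gamma-\alpha,v\rangle\le0$. Moreover, Theorem 2(a) holds.*

*Proof.* Since $\alpha+\Lambda\subset\Lambda$, each $v\in\sigma_\alpha$ is non-positive on $\Lambda$, hence on $\overline U$. Thus $v\in\mathfrak C$.

If $\mathfrak C=\{0\}$, then $\Lambda=\mathbb Z^n$ and everything is clear. Otherwise $\alpha\ne0$. Choose finitely many $\gamma_j\in\Lambda$ generating a cone with $\alpha$ in its interior. The inequalities given by $\alpha+\gamma_j$ force $v=0$ or $\langle\alpha,v\rangle<0$. If $\alpha=k\alpha'$ with $k\ge2$ and $\alpha'\in\mathbb Z^n$, the inequality given by $\alpha'\in\Lambda$ then forces $v=0$.

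If $\alpha$ is primitive, change the lattice basis so that $\alpha=(0,\dots,0,-1)$. The compact convex set $Q:=\{u:(u,1)\in\mathfrak C\}$ generates $\mathfrak C$. A lattice point $\gamma=(m,-k)$ belongs to $\Lambda$ exactly when $k-1\ge\lfloor h_Q(m)\rfloor$. Its inequality at $v=(u,1)$ reads $\langle m,u\rangle\le k-1$. Theorem 5 now gives finiteness.

The set $\sigma_\alpha\cap\sigma_{\alpha'}$ is the face of either cone cut out by $\langle\alpha'-\alpha,v\rangle=0$. So $\Sigma$ is a fan, and its support lies in $\operatorname{conv}(\mathfrak C\cap\mathbb Q^n)$. Conversely, let $v=\sum t_jv_j$ with $t_j\ge0$ and $v_j\in\mathfrak C\cap\mathbb Z^n$. The numbers $-\langle\gamma,v\rangle$, $\gamma\in\Lambda$, lie in the closed discrete set $\sum t_j\mathbb Z_{\ge0}$. Their minimum is attained at some $\alpha$, and then $v\in\sigma_\alpha$. ∎

We recall the structure of $X$, which is a normal Hausdorff complex space [Oda]. For $\tau\in\Sigma$, the affine chart $X_\tau$ is embedded as a closed subvariety of an affine space by finitely many monomials $z^m$ with $m\le0$ on $\tau$. The chart is the union of the orbits associated with the faces of $\tau$. The orbit of $\tau$ itself is
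$$O_\tau=\mathbb C^n/(2\pi i\mathbb Z^n+\operatorname{Span}_{\mathbb C}\tau),$$
and $z^m$ vanishes there unless $m\perp\tau$. The quotient map $\mathbb C_*^n\to O_\tau$ extends to a continuous retraction $\pi_\tau:X_\tau\to O_\tau$. For $v$ in the relative interior of $\tau$, we have $e^{tv}z\to\pi_\tau(z)$ as $t\to\infty$.

Write $X_\alpha:=X_{\sigma_\alpha}$. Lemma 6 and Farkas' lemma give:

$(*)$ *Every monomial coordinate of $X_\alpha$ has a positive power which is a product of functions $z^{\gamma-\alpha}$, $\gamma\in\Lambda$.*

**Lemma 7.** *Let $\tau$ be a face of $\sigma_\alpha$ and $w=\pi_\tau(e^{x_0+i\theta_0})$. The following are equivalent:*

(i) $w\in\widehat D$;

(ii) $x_0\in\Omega+\operatorname{Span}\tau$;

(iii) $\sum_{\gamma\in\Lambda}|w^{\gamma-\alpha}|^2/I(\gamma)<\infty$.

*If $x_0\in\Omega$, there are $\varepsilon,R>0$ such that, with $B=[-\varepsilon,\varepsilon]^n$, all $z\in\mathbb C_*^n$ near $w$ satisfy $x\in x_0+B+\tau\subset\Omega$. For all $z$ with $x$ in this set,*
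$$|z^{\gamma-\alpha}|/\sqrt{I(\gamma)}\le Re^{-\varepsilon\|\gamma-\alpha\|_1},\qquad\gamma\in\Lambda.\tag{3}$$

*Proof.* Approaching $w$ by $e^{x_0+tv+i\theta_0}$ shows that (i) implies (ii).

Assume (ii). We may take $x_0\in\Omega$. Choose $\varepsilon$ with $x_0+2B\subset\Omega$, and let $m_j\in\mathbb Z^n$ be finitely many generators of the polar cone of $\tau$. As $z\to w$, we have $\limsup\langle m_j,x-x_0\rangle\le0$ for each $j$. Since $\tau$ is polyhedral, $\operatorname{dist}(x-x_0,\tau)\to0$. This proves the inclusion and (i).

For $x\in x_0+B+\tau$ we have $|z^{\gamma-\alpha}|\le e^{\langle\gamma-\alpha,x_0\rangle+\varepsilon\|\gamma-\alpha\|_1}$. Finiteness of $Z$ at the vertices of $x_0+2B$ gives
$$e^{\langle\gamma-\alpha,x_0\rangle+2\varepsilon\|\gamma-\alpha\|_1}\le R\sqrt{I(\gamma)}.$$
This proves (3), and (iii) follows by continuity.

Suppose that (ii) fails. There is a non-zero $\xi\perp\tau$ with $\langle\xi,y-x_0\rangle<0$ for $y\in\Omega$. Dirichlet's approximation theorem, used here much as in [Zwo 1, Lemma 10], gives
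$$m_j=k_j\xi+\eta_j\in\tau^\perp\cap\mathbb Z^n,\qquad k_j\to+\infty,\quad\eta_j\to0.$$
Then
$$e^{-2\langle m_j,x_0\rangle}I(\alpha+m_j)\le e^{-2\langle\eta_j,x_0\rangle}I(\alpha+\eta_j)\longrightarrow I(\alpha).$$
So $\alpha+m_j\in\Lambda$ for large $j$, and infinitely many terms in (iii) are bounded away from zero. ∎

We turn to the estimates. For $\alpha\in\Lambda$, John's theorem gives a point $x_\alpha\in Q_\alpha$ and a centred ellipsoid $E$ with $x_\alpha+E\subset\overline{Q_\alpha}\subset x_\alpha+nE$. With $\alpha$ understood, put
$$G(m):=e^{-2\langle m,x_\alpha\rangle}\frac{I(\alpha+m)}{I(\alpha)},\qquad M_s:=\{m\in\mathbb Z^n:|m|_\alpha\le s\}.$$
Covering a ball of radius $s$ by balls of radius $s'/2$ gives
$$\#M_s\le(1+4s/s')^n\,\#M_{s'},\qquad 0<s'\le s.\tag{4}$$

**Lemma 8.** *We have $I(\alpha)\asymp e^{2h(\alpha)}\operatorname{vol}Q_\alpha$. Moreover, $G(m)\ge ce^{c|m|_\alpha}$ for all $m$, and $G(m)\le C$ if $|m|_\alpha\le1/4$.*

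*Proof.* Write $Q=Q_\alpha$, $h=h(\alpha)$ and
$$J(m):=\int_\Omega e^{2\langle\alpha,y\rangle+2\langle m,y-x_\alpha\rangle}dy.$$
Choose $y_0\in\Omega$ with $\langle\alpha,y_0\rangle>h-1/2$. By convexity, for $t\ge1$,
$$\{y\in\Omega:\langle\alpha,y\rangle>h-t\}\subset y_0+2t(Q-y_0).$$
On this set $\langle m,y-x_\alpha\rangle\le(2t+1)|m|_\alpha$. Thus, for $|m|_\alpha\le1/4$,
$$J(m)\le e^{2h}\operatorname{vol}Q\sum_{t=1}^\infty(2t)^ne^{-2(t-1)+(2t+1)/2}\le Ce^{2h}\operatorname{vol}Q.$$
For any $m$, the inequality $\langle m,y-x_\alpha\rangle\ge|m|_\alpha/(4n)$ holds on a fixed proportion of $x_\alpha+E$. Hence $J(m)\ge ce^{2h}\operatorname{vol}Q\,e^{|m|_\alpha/(2n)}$. Finally, $I(\alpha)=J(0)$ and $G=J/J(0)$. ∎

Put $\mu_x(\alpha):=N(\alpha)p_x(\alpha)$. By Lemma 8,
$$W(\alpha)e^{2\langle\alpha,x\rangle}\asymp Z(x)\mu_x(\alpha).\tag{5}$$

**Lemma 9.**

(a) $\sup_{\alpha\in\Lambda}\mu_x(\alpha)\asymp1$ *for every $x\in\Omega$.*

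(b) $\mu_{x_\alpha}(\alpha)\ge c$ *and* $\operatorname{Var}_{x_\alpha}(\vartheta)^{1/2}\le C|\vartheta|_\alpha^*$.

(c) $N(\alpha)p_x(\alpha+m)\ge c\,\mu_x(\alpha)^2$ *for $m\in M_{1/8}$.*

*Proof.* We use the identity
$$p_x(\alpha+m)=p_x(\alpha)e^{2\langle m,x-x_\alpha\rangle}/G(m).\tag{6}$$

(a) By (4), (6) and Lemma 8,
$$S(\alpha):=\sum_{m\in\mathbb Z^n}\sqrt{p_x(\alpha+m)p_x(\alpha-m)}\asymp\mu_x(\alpha).$$
The Cauchy–Schwarz inequality gives $S\le1$. For the lower bound we use a lattice version of Stein's averaging argument for symmetric subsets of convex bodies [Ste]. By log-concavity,
$$\sum_\alpha p_x(\alpha)S(\alpha)\ge\sum_{\alpha,m}p_x(\alpha+m)p_x(\alpha-m)=\sum_{R\in\mathbb Z^n/2\mathbb Z^n}p_x(R)^2\ge2^{-n}.$$
Hence $\sup S\ge2^{-n}$.

(b) By (4) and Lemma 8, $\sum_m(1+|m|_\alpha^2)/G(m)\le CN(\alpha)$. Apply (6) at $x=x_\alpha$, together with (a).

(c) For $m,m'\in M_{1/8}$, (6) and Lemma 8 give
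$$\sqrt{p_x(\alpha+m+m')p_x(\alpha+m-m')}\ge cp_x(\alpha+m).$$
Summing over $m'$ gives $N(\alpha)p_x(\alpha+m)\le C$, and the same holds for $-m$. Combine this with $p_x(\alpha+m)p_x(\alpha-m)\ge cp_x(\alpha)^2$. ∎

The next lemma is the main step in bounding the distance from above.

**Lemma 10.** *Let $f\ge0$ be a summable function on $\mathbb Z^n$ which is the restriction of a log-concave function. Let $\ell$ be affine, and let $S_k:=\{\gamma\in\mathbb Z^n:2^k\le\ell(\gamma)<2^{k+1}\}$. Writing $f(S)=\sum_Sf$, we have*
$$\sum_{k\ge0}\sqrt{f(S_k)}\le C\sqrt{f(\mathbb Z^n)}.$$

*Proof.* First let $f$ be the indicator of a finite set $A$ consisting of all lattice points of a convex set. Fix a class $R$ modulo $3\mathbb Z^n$. List the non-empty sets $A\cap R\cap S_k$ as $A_1,A_2,\dots$, with indices $k_1>k_2>\dots$, and choose $a_i\in A_i$.

For $a\in A_i$ and $i'\le i''\le i$, the point $g=(a+a_{i'}+a_{i''})/3$ belongs to $A$. Given $g$, there are at most three choices of $i'$, because
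$$2^{k_{i'}}\le3\ell(g)<6\cdot2^{k_{i'}}.$$
Given $g$ and $i'$, there are at most two choices of $i''$, because
$$2^{k_{i''}}\le3\ell(g)-\ell(a_{i'})<4\cdot2^{k_{i''}}.$$
Then $a$ is determined. Therefore $\sum_ii^2\#A_i\le12\#A$, and Cauchy–Schwarz gives $\sum_i\sqrt{\#A_i}\le C\sqrt{\#A}$. Summing over $R$ proves this case.

In general assume $f(\mathbb Z^n)=1$, and put $E_j:=\{2^{-j}\le f<2^{1-j}\}$ for $j\ge0$. Since $f\le\sum_i2^{1-i}\mathbf 1_{\{f\ge2^{-i}\}}$, the first case gives
$$\sum_k\sqrt{f(S_k)}\le C\sum_i\Big(2^{-i}\sum_{j\le i}\#E_j\Big)^{1/2}\le C\sum_j\sqrt{f(E_j)}.$$
Let $R$ be a class modulo $2\mathbb Z^n$ on which $f\not\equiv0$. Let $f|_R$ attain its maximum at $a\in E_{j_0}$. Then
$$\sum_{\gamma\in R}\sqrt{f(\gamma)f(a)}\le\sum_{\gamma\in R}f\Big(\frac{\gamma+a}2\Big)\le1.$$
Consequently $f(E_j\cap R)\le2^{(1+j_0-j)/2}$ for $j\ge j_0$, while $E_j\cap R=\emptyset$ for $j<j_0$. Sum the square roots over $j$ and $R$. ∎

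**Lemma 11.** *For $x,x'\in\Omega$ put $x_t:=(1-t)x+tx'$ and*
$$A:=\frac{Z(x_{1/2})}{\sqrt{Z(x)Z(x')}}=1-\frac12H(x,x')^2.$$
*For fixed $\theta$, the curve $e^{x_t+i\theta}$, $0\le t\le1$, has Bergman length at most $CH(x,x')/A$.*

*Proof.* The function $\ell:=\log(p_{x'}/p_x)$ extends to an affine function with linear part $2\langle\cdot,x'-x\rangle$. Put $f_t:=p_xe^{t\ell}$, which is proportional to $p_{x_t}$. Its total mass is log-convex in $t$ and equals $1,A,1$ at $t=0,\frac12,1$. So the mass is at least $A^2$ on $[0,1]$. By (1), the length is at most
$$\frac1{2A}\int_0^1\Big(\sum_\gamma f_t\ell^2\Big)^{1/2}dt.$$

We estimate the contributions of the different ranges of $\ell$ to the integral. On $\{|\ell|<1\}$ we have $f_t\ell^2\le C(\sqrt{p_x}-\sqrt{p_{x'}})^2$, so this set contributes at most $CH$. The set $S_k$ contributes at most
$$\sqrt{p_{x'}(S_k)}\int_0^12^{k+1}e^{-(1-t)2^{k-1}}dt\le4\sqrt{p_{x'}(S_k)}.$$
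Apply Lemma 10 to $p_{x'}\mathbf 1_{\{\ell\ge1\}}$. The sum over $k$ is at most $C\sqrt{p_{x'}(\{\ell\ge1\})}\le CH$. The set $\{\ell\le-1\}$ is handled by exchanging $x$ and $x'$. ∎

## 3. Proof of Theorem 2

Part (a) is Lemma 6.

*Proof of* (b). By (3), $\kappa$ extends continuously to $\widehat D$. On $\widehat D\cap X_\alpha$ it is represented by $(z^{\gamma-\alpha}/\sqrt{I(\gamma)})_\gamma$. By $(*)$, its fibres in this chart are finite.

*Step 1: if $z,z'\in D_*$ tend to $w\in\widehat D$, then $b_D(z,z')\to0$.*

Use the notation of Lemma 7, with $x_0\in\Omega$. Put $a_\gamma:=\sqrt{I(\alpha)/I(\gamma)}$. Since $p_x(\gamma)\le a_\gamma^2|z^{\gamma-\alpha}|^2$, along a curve $e^{\zeta(t)}$ formula (1) gives
$$\beta_D\le\sum_\gamma a_\gamma|z^{\gamma-\alpha}|\,|\langle\gamma-\alpha,\dot\zeta\rangle|.\tag{7}$$
Write $z=e^\zeta$ and $z'=e^{\zeta'}$, and fix $v$ in the relative interior of $\tau$. Consider the broken line through $\zeta$, $\zeta+tv$, $\zeta'+tv$, $\zeta'$. Its real part stays in $x_0+B+\tau$.

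Integrating (7), we see that the first side has length at most
$$\sum_{\gamma-\alpha\not\perp\tau}a_\gamma|z^{\gamma-\alpha}|,$$
uniformly in $t$. This tends to zero as $z\to w$, by (3). The third side is treated in the same way.

As $t\to\infty$, only the terms with $\gamma-\alpha\perp\tau$ survive on the middle side. By (3), the upper limit of its length is at most a fixed multiple of $\operatorname{dist}(\zeta'-\zeta,\operatorname{Span}_{\mathbb C}\tau)$. Since $\pi_\tau(z)$ and $\pi_\tau(z')$ tend to $w$, the logarithms can be chosen so that this distance tends to zero.

Thus the identity of $D_*$ extends to a continuous map $\iota$ from $\widehat D$ to the completion.

*Step 2: $\iota$ is onto.*

Let $(z_\nu)\subset D_*$ be a Cauchy sequence. By (2), $\sqrt{p_{x_\nu}}$ converges in $\ell^2$ to a unit vector. Hence $\liminf p_{x_\nu}(\alpha)>0$ for some $\alpha$. This means that the sums $\sum_\gamma|z_\nu^{\gamma-\alpha}|^2/I(\gamma)$ are bounded. By $(*)$, a subsequence converges to some $w\in X_\alpha$. Fatou's lemma and Lemma 7 give $w\in\widehat D$, and $\iota(w)$ is the limit of the sequence.

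*Step 3: $\iota$ is injective and its inverse is continuous.*

Each $w\in\widehat D$ has arbitrarily small compact neighbourhoods $Y$ with $\kappa(w)\notin\kappa(\partial Y)$. Put $\delta:=\rho(\kappa(w),\kappa(\partial Y))>0$. A curve in $D_*$ starting at $z\in Y$ and leaving $Y$ has length at least $\delta-\rho(\kappa(z),\kappa(w))$. Therefore $\iota(w')$ is at distance at least $\delta$ from $\iota(w)$ whenever $w'\notin Y$. This proves Step 3.

The completion is thus a complete, locally compact length space. Its closed bounded sets are compact by the Hopf–Rinow theorem. ∎

*Proof of* (c). We may assume that $D$ meets $\{z_j=0\}$ exactly for $j\le k$. By pseudoconvexity, $D$ is stable under multiplication of these coordinates by points of the closed unit disc [Zwo 1, Proposition 2]. Hence
$$\tilde{\mathfrak C}=\tau_0:=\mathbb R_-^k\times\{0\}^{n-k}.$$
Since $D$ is bounded, $\mathbf 1\in\Lambda$. Also $\gamma_j\ge1$ for $\gamma\in\Lambda$ and $j\le k$. Thus $\tau_0\subset\sigma_{\mathbf 1}\subset\mathfrak C\subset\mathbb R_-^n$, so $\tau_0$ is a face of $\sigma_{\mathbf 1}$.

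The corresponding chart is $X_{\tau_0}=\mathbb C^k\times\mathbb C_*^{n-k}$. By Lemma 7, $\widehat D\cap O_\tau=\pi_\tau(D_*)\neq\emptyset$ for every $\tau\in\Sigma$. The stability property above now gives $D=\widehat D\cap X_{\tau_0}$.

Finally, $X\setminus X_{\tau_0}$ is the union of the divisors of the rays not contained in $\tau_0$. By (a), there is no such ray exactly when $\mathfrak C\cap\mathbb Q^n\subset\tau_0$. ∎

## 4. Proof of Theorem 3

Part (a) follows from (5) and Lemma 9(a). In particular, $\mu_x(\alpha)\ge c$ whenever $\alpha$ is dominant at $x$.

*The inequality $b_D\le Cd$.* Suppose that $\mu_x(\alpha)\ge c$ and $\mu_{x'}(\alpha)\ge c$. The number $A$ of Lemma 11 satisfies
$$A=\frac{\sqrt{\mu_x(\alpha)\mu_{x'}(\alpha)}}{\mu_{x_{1/2}}(\alpha)}\ge c,$$
so the segment from $x$ to $x'$ has bounded length.

Given a chain, move from $y_{j-1}$ to $x_{\alpha_j}$ with fixed arguments, rotate by $\vartheta_j$, and then move to $y_j$. By Lemma 9(b) and (1), this has length at most $C(1+|\vartheta_j|^*_{\alpha_j})$. Summing over $j$ gives the inequality.

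For the converse we prove the following.

**Claim.** *There is $\delta=\delta(n)\in(0,1)$ such that $\rho_D(z,z')\le\delta$ implies $d(z,z')\le C$.*

*Proof of the Claim.* We first construct a chain of bounded length. By (2), $A\ge1/2$. By (a), the convex function $L(t):=\log T(x_t)$ therefore satisfies
$$L(0)+L(1)-2L(1/2)\le C.$$
Subtracting its chord gives a convex function $g$ with $-C\le g\le0$, hence of total variation at most $2C$. Put $\eta:=\frac14\log2$, and divide $[0,1]$ into at most $C$ intervals on each of which $g$ oscillates by at most $\eta$.

On such an interval choose $\gamma\in\Lambda$ so that the non-negative function
$$L(t)-\log W(\gamma)-2\langle\gamma,x_t\rangle$$
is at most $\eta$ at the midpoint. It differs from $g$ by an affine function, so the sum of its values at the endpoints is at most $4\eta$. Thus $\gamma$ is dominant at both endpoints. These exponents form the required chain.

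Let $\alpha$ be its first member. It remains to find $\vartheta\equiv\theta'-\theta$ with $|\vartheta|_\alpha^*\le C$. For any such representative $\vartheta$, the definition of the chordal distance and (2) give $\phi\in\mathbb R$ with
$$\sum_mp_x(\alpha+m)\,|1-e^{i(\phi+\langle m,\vartheta\rangle)}|^2\le4\delta^2.$$
By Lemma 9(c),
$$\sum_{m\in M_{1/8}}|1-e^{i(\phi+\langle m,\vartheta\rangle)}|^2\le C\delta^2N(\alpha).$$
For $m_0\in M_{1/16}$, compare the terms at $m$ and $m+m_0$ and average over $m\in M_{1/16}$. By (4), this gives $|1-e^{i\langle m_0,\vartheta\rangle}|\le C\delta$. So, for small $\delta$,
$$\operatorname{dist}(\langle m_0,\vartheta\rangle,2\pi\mathbb Z)\le\pi/3,\qquad m_0\in M_{1/16}.\tag{8}$$

The norm $|\cdot|_\alpha$ is comparable to a Euclidean norm by John's theorem. Hermite's inequality [Gru-Lek] gives a basis $m_1,\dots,m_n$ of $\mathbb Z^n$ whose product of Euclidean lengths is at most $C$ times the covolume. Expanding in the dual basis, we get
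$$|\vartheta|_\alpha^*\le C\sum_j|\langle m_j,\vartheta\rangle|/|m_j|_\alpha.$$
Choose the representative with $|\langle m_j,\vartheta\rangle|\le\pi$ for all $j$. The terms with $|m_j|_\alpha>1/16$ are bounded. For any other $j$, apply (8) to $km_j$ for $1\le k\le1/(16|m_j|_\alpha)$. Induction on $k$ gives $k|\langle m_j,\vartheta\rangle|\le\pi/3$ throughout this range. Hence these terms are bounded too. ∎

Concatenating chains shows that $d$ satisfies the triangle inequality. Divide an almost shortest curve from $z$ to $z'$ into pieces of length at most $\delta$. By (2) and the Claim, $d\le C(1+b_D)$. Since $d\ge1$, this proves (b).

The first assertion of (c) follows from the Claim and (b). The second follows from (2) and Lemma 11. ∎

## 5. Proof of Theorem 4

In this section constants may depend on $\omega$. Put $\varepsilon_k:=\operatorname{dist}(q_k\omega,\mathbb Z)$. We use the classical facts [Khi]
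$$\frac1{2q_{k+1}}<\varepsilon_k<\frac1{q_{k+1}},\qquad q_{k+2}\ge2q_k,\qquad\varepsilon_{k+2}\le\frac{\varepsilon_k}2,$$
and $\operatorname{dist}(s\omega,\mathbb Z)\ge\varepsilon_k$ for integers $0<|s|<q_{k+1}$.

Represent $\alpha\in\mathbb Z^2$ by $(a,s):=(\alpha_1+\omega\alpha_2,\alpha_2)$. Then $\Lambda=\{a>0\}$, and $\Lambda$ contains the primitive vectors $\alpha^k:=(\varepsilon_k,(-1)^kq_k)$.

Points of $\Omega$ have the form $x=(-t,u-\omega t)$ with $t>0$ and $|u|<1$. Here $\langle\alpha,x\rangle=-ta+us$, so $h(\alpha)=|s|$. The cap $Q_\alpha$ is comparable to a rectangle with sides $1/a$ and $1/(1+|s|)$. Hence
$$|(a',s')|_\alpha\asymp\frac{|a'|}a+\frac{|s'|}{1+|s|},\qquad W(\alpha)\asymp N(\alpha)\,a(1+|s|)e^{-2|s|}.\tag{9}$$
At $z(t)$, Lemma 8 gives $Z\asymp\sum_\Lambda F$, where $F(\alpha):=a(1+|s|)e^{-2ta-2|s|}$.

Let $t$ be large, and define $j$ by $q_j^2\le t<q_{j+1}^2$. We claim that
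$$Z\asymp\max_{|k-j|\le4}F(\alpha^k).\tag{10}$$

For fixed $s$ the values of $a$ lie in a coset of $\mathbb Z$. The sum of $ae^{-2ta}$ over those $a\ge a_0>0$ is bounded. If $ta_0\ge1/2$, it is at most $Ca_0e^{-2ta_0}$. Let $K$ be the least index with $t\varepsilon_K<1$. We split the sum $\sum_\Lambda F$ as follows.

- The terms with $|s|<q_1$ or $|s|\ge t/4$ total at most $Ce^{-ct}$. This is at most $CF(\alpha^k)$ for a fixed large $k$.
- For $1\le k<K$, the terms with $q_k\le|s|<q_{k+1}$ have $a\ge\varepsilon_k$. They total at most $CF(\alpha^k)$.
- The positive multiples of $\alpha^K$ contribute at most $CF(\alpha^K)$.
- Each remaining point has $q_K\le|s|<t/4$ and a non-zero integer determinant with $\alpha^K$. Thus $aq_K+|s|\varepsilon_K\ge1>q_K\varepsilon_{K-1}$, which gives
$$a\ge\varepsilon_{K-1}-\frac{|s|}{tq_K}\ge\frac{\varepsilon_{K-1}}2\ge\frac1{2t}.$$
These terms total at most
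$$C\varepsilon_{K-1}e^{-2t\varepsilon_{K-1}}\sum_{s\ge q_K}(1+s)e^{-2s(1-1/q_K)}\le CF(\alpha^{K-1}).$$

So $Z\asymp\sum_{k\ge1}F(\alpha^k)$. For $k\ge j+5$ we have $q_k>4\sqrt t$, and these terms total at most
$$C\varepsilon_je^{-4\sqrt t}\le CF(\alpha^j).$$
For $k\le j-5$ we have $\varepsilon_k\ge4\varepsilon_{j-1}$. Since $t\varepsilon_{j-1}\ge\sqrt t/2$, these terms total at most
$$C\varepsilon_{j-1}e^{-8t\varepsilon_{j-1}}\le CF(\alpha^{j-1}).$$
This proves (10).

By (10), the interval $[q_j^2,q_{j+1}^2]$ splits into at most nine intervals, on each of which $\log Z$ is within $C$ of an affine function of $t$. By Lemma 11, the corresponding part of the curve $z(t)$ has bounded length. Hence $b_{D_\omega}(z(1),z(t))\le Cj$.

For the lower bound put $\nu(\alpha):=\#\{k\ge1:\varepsilon_k>a\}$. We show that
$$\mu_x(\alpha)\ge\eta,\quad\mu_x(\alpha')\ge\eta\quad\Longrightarrow\quad|\nu(\alpha)-\nu(\alpha')|\le C(\eta).\tag{11}$$
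Write $\alpha'=(a',s')$, $i=\nu(\alpha)$ and $i'=\nu(\alpha')$, and assume $i'\ge i+6$. Then $a\ge\varepsilon_{i+1}$, $a'<\varepsilon_{i'}$ and $|s'|\ge q_{i'+1}$.

Choose $k\in\{i+3,i+4\}$ so that the second coordinate of $m:=\alpha^k$ has sign opposite to $s'$. Write $\alpha-m=(a_1,s_1)$ and $\alpha'+m=(a_2,s_2)$. Then
$$a_1\ge a/2,\qquad a_2\ge\varepsilon_k\ge a',\qquad|s_2|=|s'|-q_k\ge|s'|/2.$$
Moreover,
$$\Delta:=|s|+|s'|-|s_1|-|s_2|\ge\max(0,|s|-|s_1|),$$
so $1+|s|\le(1+\Delta)(1+|s_1|)$. By (4) and (9),
$$N(\alpha)\le C(1+\Delta)^2N(\alpha-m),\qquad N(\alpha')\le CN(\alpha'+m).$$
Therefore
$$\frac{W(\alpha-m)W(\alpha'+m)}{W(\alpha)W(\alpha')}\ge c\,\frac{\varepsilon_k}{a'}\,\frac{e^{2\Delta}}{(1+\Delta)^3}\ge c\,\frac{\varepsilon_{i+4}}{\varepsilon_{i'}}.$$
The left side is at most $C\eta^{-2}$ by (5) and Lemma 9(a). This proves (11).

By (10), some $\alpha^k$ with $|k-j|\le4$ has $\mu_x(\alpha^k)\ge c$ at $z(t)$, and $\nu(\alpha^k)=k-1$. By (11), along any chain from $z(1)$ to $z(t)$ the function $\nu$ starts below $C$, ends above $j-C$, and changes by at most $C$ at each step. Theorem 3(b) gives $b_{D_\omega}(z(1),z(t))\ge cj-C$. ∎

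## 6. Concluding remarks

1. Boundedness was used only to place $D$ inside $\widehat D$ and to ensure that $\Omega$ contains no line. Theorem 2(a),(b) and Theorem 3 hold for $D_*$ whenever $D$ is a pseudoconvex Reinhardt domain and $\Omega$ contains no line. In the remaining case $L_h^2(D)=\{0\}$.

2. The completion can be singular. For $D=\{|z_1|^k<|z_2|<1\}$, $k\in\mathbb N$, we have $\sigma_{(1,0)}=\mathfrak C$. The completion is the surface $\{z_2z_3=z_1^k\}$ in the unit polydisc of $\mathbb C^3$.

   It can also contain compact curves. For $D=\{|z_1|^s<|z_2|<|z_1|^r\}$ with irrational $0<r<s$, the fan subdivides the interior of $\mathfrak C$ by infinitely many rays. The completion adds an infinite chain of projective lines.

3. Theorem 3 determines the distance between points with equal arguments up to a multiplicative constant at all scales. For arbitrary arguments an additive constant remains, and we do not give a purely multiplicative formula for nearby points.

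   The distance $\rho_D$ cannot serve as such a formula. In $\mathbb R^3$ take a bounded open convex set $P$ whose lattice points are exactly $0$, $e_1$, $e_2$ and $e_1+e_2+2e_3$. Let $U$ be the open cone over $P\times\{1\}$, and let $\Omega$ be the interior of its polar; Remark 1 applies. On the orbit of the ray $\mathbb R_-e_4\in\Sigma$, the map $\kappa$ is invariant under $z_3\mapsto-z_3$. By Theorem 2 there are pairs of points with $\rho_D\to0$ while $b_D$ stays away from zero.
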